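\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[Symbolic powers of binomial edge ideals]{Symbolic powers of binomial edge ideals of bounded regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_G^{(k)}$ be the $k$-th symbolic power of the binomial edge ideal of a graph $G$. For every $N$ we construct a graph with $\reg(J_G)\leq 29$ such that, over any field, $J_G^{(k)}$ needs a generator of degree at least a positive multiple of $k^N$. Consequently, the regularity of $J_G^{(k)}$ outgrows any prescribed polynomial for almost all graphs, although it is polynomially bounded for each fixed graph. In contrast, we show that symbolic and ordinary powers coincide if $\reg(J_G)\leq 3$, and more generally if $G$ is $P_4$-free.
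\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite simple graph on the vertex set $V$, let $\KK$ be a field, and let $S=\KK[x_v,y_v:v\in V]$. Put $f_{vw}=x_vy_w-x_wy_v$. The \emph{binomial edge ideal} of $G$, introduced in \cite{HHHKR} and \cite{O}, is
\[
J_G=(f_{vw}:\{v,w\}\text{ is an edge of }G).
\]
We write $J_G^{(k)}$ for its $k$-th symbolic power, and $\omega(I)$ for the largest degree of a minimal generator of a graded ideal $I$. Recall that $\omega(I)\leq\reg(I)$.

The Castelnuovo--Mumford regularity of $J_G$ is closely tied to the combinatorics of $G$. It is at most the number of vertices \cite{MM}, and at most the number of maximal cliques plus one \cite{RSK}. It agrees with the regularity of the lexicographic initial ideal \cite{CV}. Saeedi Madani and Kiani \cite{SK} computed it for joins of graphs and deduced a classification of the graphs with $\reg(J_G)=3$. We refer to \cite{JK} for a survey.

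The regularity of the ordinary powers of a graded ideal is eventually linear \cite{CHT,Ko}. Herzog, Hoa and Trung \cite{HHT} asked about the asymptotic behavior of $\reg(I^{(k)})$, and proved linear bounds for monomial ideals and in dimension at most two; see also \cite{DHNT}. The existence of a linear bound in general remained open for a long time. H\`a, Nguyen and Nguyen \cite{HNN} proposed a candidate for quadratic growth, and the recent preprint \cite{New} shows that $\reg(I^{(k)})/k$ can tend to infinity, even for a prime ideal. For binomial edge ideals, the work so far has mostly been on special families, where the symbolic powers equal the ordinary ones or have similarly good properties; see \cite{EH,JBR,NS,O2,Ra}.

In this paper we ask how fast $\reg(J_G^{(k)})$ can grow, and whether a small value of $\reg(J_G)$ restricts this growth. One might expect the same behavior as for monomial ideals, since $J_G$ is radical, is generated by quadrics, has a squarefree initial ideal, and has minimal primes whose symbolic powers are ordinary powers. Our main result shows that this fails badly. For every $N\geq2$ there is a graph $G$ on $60N-46$ vertices such that, over every field,
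\[
\reg(J_G)\leq 29\qquad\text{and}\qquad \reg(J_G^{(k)})\geq\omega(J_G^{(k)})\geq c\,k^N\quad\text{for all }k\geq1,
\]
with a constant $c>0$. So there is no universal exponent in place of the linear bound, even for binomial edge ideals of bounded regularity.

The paper is organized as follows. In Section~\ref{graphs} we construct the graphs and bound their regularity. We also show that their symbolic powers encode an interpolation problem on a power of $\PP^1\times\PP^1$, with nine points as parameters. In Section~\ref{growth} we specialize these points to an elliptic curve $C$. The degree bound then comes from a positive definite quadratic form with a very small eigenvalue, viewed as an ample class on a power of $C$. Points on a cubic have been a source of examples on symbolic powers since Rees \cite{Re}, see also \cite{CHT}, and cubic pencils appear in \cite{New}. Nef cones of abelian surfaces were applied to regularity in \cite{CEL}. In Section~\ref{three} we prove that $J_G^{(k)}=J_G^k$ for all $P_4$-free graphs, which include the graphs classified in \cite{SK}. Finally, in Section~\ref{further} we show that the fast growth occurs for almost all graphs, observe that growth faster than polynomial is impossible, and discuss initial ideals and weakly closed graphs.

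Throughout, $[n]=\{1,\ldots,n\}$ and $a_+=\max\{a,0\}$. A non-positive power of an ideal is the unit ideal.

\section{A family of graphs with bounded regularity}\label{graphs}

The following is the main result of the paper. Part (a) is proved in this section and part (b) in the next one.

\begin{Theorem}\label{main}
For every $g\geq1$ there is a connected graph $G_g$ on $60g+14$ vertices such that the following hold over every field $\KK$.
\begin{enumerate}
\item[{\em(a)}] $\reg(J_{G_g})\leq29$.
\item[{\em(b)}] There is $c>0$ such that $\omega(J_{G_g}^{(k)})\geq c\,k^{g+1}$ for all $k\geq1$.
\end{enumerate}
\end{Theorem}

We first recall the primary decomposition. We call $(x_v,y_v)$ the \emph{column} of $v$, and grade $S$ by $\ZZ^V$, giving both of these variables the $v$-th unit vector as degree. For $T\subseteq V$, let $\widetilde J_T$ be generated by the $f_{vw}$ with $v$ and $w$ in the same connected component of $G\setminus T$, and let
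\[
P_T=(x_v,y_v:v\in T)+\widetilde J_T.
\]
By \cite[Theorem~3.2 and Corollary~3.9]{HHHKR}, $J_G$ is the intersection of the primes $P_T$. If $P_T$ is a minimal prime, then each $v\in T$ has neighbors in two components of $G\setminus T$. In particular, such a $T$ contains no \emph{simplicial} vertex, that is, no vertex whose neighbors form a clique. The symbolic and ordinary powers of $P_T$ coincide, see \cite[Section~2]{EH}. Hence
\begin{equation}\label{symb}
J_G^{(k)}=\bigcap_T P_T^k,
\end{equation}
where $T$ may run over all subsets of $V$, or only over those giving minimal primes. This formula commutes with field extensions, so in the proof of Theorem~\ref{main} we assume that $\KK$ is algebraically closed. If $F$ has multidegree $a$, and $a(T)=\sum_{v\in T}a(v)$, then
\begin{equation}\label{shift}
F\in P_T^k\quad\Longleftrightarrow\quad F\in\widetilde J_T^{\,k-a(T)},
\end{equation}
because the generators of $\widetilde J_T$ do not involve the columns of $T$.

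\medskip
Now we define $G_g$. Let $r=10g-1$. There are $22$ vertices
\[
p_1,\ldots,p_9,\quad q_1,\ldots,q_9,\quad t_1,\ldots,t_4,
\]
called \emph{terminals}. Every other vertex comes with an interval in $[r]$:
\begin{itemize}
\item $z_i$ and $w_i$, for $i\in[g]$, have the interval $[10i-10,10i]\cap[r]$;
\item $u_e$ and $v_e$, for $e\in[r]$ not divisible by $10$, have the interval $\{e\}$;
\item for $\gamma\in[r-1]$, the \emph{left selectors} $s_{1,\gamma},s_{2,\gamma}$ have the interval $[1,\gamma]$, and the \emph{right selectors} $s_{3,\gamma},s_{4,\gamma}$ have the interval $[\gamma+1,r]$.
\end{itemize}
Let $Z$ consist of all $z_i$ and $u_e$, let $W$ consist of all $w_i$ and $v_e$, and let $A_h=\{s_{h,\gamma}:\gamma\in[r-1]\}$. The edges of $G_g$ are exactly the following:
\begin{itemize}
\item $Z$, $W$ and the four sets $A_h\cup\{t_h\}$ are cliques;
\item $u_e$ is adjacent to $p_l$, and $v_e$ to $q_l$, if $e\equiv l\pmod{10}$;
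\item a selector is adjacent to each non-terminal vertex whose interval is disjoint from its own.
\end{itemize}
This graph is connected, it has $22+20g+4(r-1)=60g+14$ vertices, and its terminals are simplicial.

To bound the regularity we use threshold graphs. A graph is \emph{threshold} if each induced subgraph with at least one edge has a vertex adjacent to all of its other non-isolated vertices. The next lemma is proved by the inductive method of \cite{RSK}; for related covering bounds see \cite{L}.

\begin{Lemma}\label{cover}
If the edges of $G$ are covered by $t$ threshold subgraphs and $c$ cliques, then $\reg(S/J_G)\leq2t+c$.
\end{Lemma}

\begin{proof}
By \cite[Corollary~2.7]{RSK}, $\reg(S/J_G)$ is at most the largest size of a set of edges no two of which lie in a common clique. This settles the case $t=0$. We use induction on $t$, and for fixed $t$ on the number of vertices.

Let $H$ be one of the threshold subgraphs. We may assume that it has an edge. Let $v$ be adjacent in $H$ to all other non-isolated vertices of $H$, and let $G_v$ be obtained from $G$ by making $N_G[v]$ a clique. This clique covers the edges of $H$ and all new edges. So the quotient rings of $G_v$ and $G_v\setminus v$ have regularity at most $2t+c-1$. That of $G\setminus v$ has regularity at most $2t+c$. If $v$ is simplicial, then $G=G_v$ and we are done. Otherwise $J_G=J_{G_v}\cap((x_v,y_v)+J_{G\setminus v})$ by \cite[Lemma~4.8]{O}, and the exact sequence
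\[
0\to\frac S{J_G}\to\frac S{J_{G_v}}\oplus\frac S{(x_v,y_v)+J_{G\setminus v}}\to\frac S{(x_v,y_v)+J_{G_v\setminus v}}\to0
\]
gives the bound.
\end{proof}

{\it Proof of Theorem~\ref{main}(a):}
The intervals of the vertices of $A_h$ are nested, and hence so are their closed neighborhoods. Therefore the edges meeting $A_h$ form a threshold graph. The edges meeting no $A_h$ lie in the twenty cliques $Z$, $W$, $N[p_l]$ and $N[q_l]$. Lemma~\ref{cover} gives $\reg(S/J_{G_g})\leq 2\cdot4+20=28$. \qed

\medskip
Next we describe certain graded pieces of $J_{G_g}^{(k)}$. Let $R\subseteq S$ be the polynomial ring on the columns of all $z_i,w_i,p_l,q_l$. For $e\in[r]$ consider the following ideal of $R$:
\[
Q_e=\begin{cases}(f_{z_ip_l},\,f_{w_iq_l})&\text{if }e=10(i-1)+l\text{ with }l\in[9],\\
(f_{z_iz_{i+1}},\,f_{w_iw_{i+1}})&\text{if }e=10i.\end{cases}
\]
It is a prime complete intersection, so its powers are primary. Fix distinct $\alpha_1,\ldots,\alpha_4\in\KK$ and define a retraction $\varphi\colon S\to R$ as follows. The columns of $u_e$ and $v_e$ go to those of $p_l$ and $q_l$, where $e\equiv l\pmod{10}$. The columns of all vertices in $A_h\cup\{t_h\}$ go to $(1,\alpha_h)$.

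If $a$ is a function on the non-terminal vertices, we say that a multihomogeneous $F\in S$ is \emph{of type $a$} if it has degree $a(v)$ in the column of each non-terminal vertex $v$. Its degrees in the terminals are arbitrary.

\begin{Proposition}\label{encode}
Let $1\leq m\leq M\leq b_i\leq b$ for $i\in[g]$, and let $k\geq5000g^3b$ be integers. Put $m_e=m$ if $10$ divides $e$, and $m_e=M$ otherwise. Let $Q=\bigcap_{e}Q_e^{m_e}$. Then there is a function $a$ with $a(z_i)=a(w_i)=b_i$ and $a(u_e)=a(v_e)=M$ which has the following properties.
\begin{enumerate}
\item[{\em(a)}] If $F\in J_{G_g}^{(k)}$ is of type $a$, then $\varphi(F)\in Q$.
\item[{\em(b)}] If $f\in Q$ is multihomogeneous, of degree $b_i$ in each of $z_i$ and $w_i$, then there is $F_0\in J_{G_g}^{(k)}$ of type $a$ such that $\varphi(F_0)$ is a nonzero scalar multiple of $f\prod_l(x_{p_l}x_{q_l})^{gM}$.
\end{enumerate}
\end{Proposition}

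\begin{proof}
Let $T_e$ be the set of non-terminal vertices whose interval does not contain $e$. We choose $a$ on the selectors in such a way that
\begin{equation}\label{balance}
a(T_e)+m_e=k\quad\text{for all }e\in[r].
\end{equation}
Put $\kappa_e=m_e+a(T_e\cap(Z\cup W))\leq(20g+1)b$ and $\Lambda=\lceil k/(2r-1)\rceil$. Start with the value $\Lambda$ on every selector. Then add $(\kappa_\gamma-\kappa_{\gamma+1})_+$ at $s_{1,\gamma}$ and $(\kappa_{\gamma+1}-\kappa_\gamma)_+$ at $s_{3,\gamma}$, for each $\gamma$. The set $T_e$ contains the left selectors with $\gamma<e$ and the right selectors with $\gamma\geq e$. So $a(T_e)+m_e$ is now independent of $e$. Taking $e=1$, we see that it is at most
\[
2(r-1)\Lambda+\sum_e\kappa_e\leq k-\frac k{2r-1}+2r+r(20g+1)b\leq k.
\]
Each $T_e$ contains exactly one of $s_{1,1}$ and $s_{3,1}$. Adding a suitable non-negative integer at both of them, we get \eqref{balance}.

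(a) All non-terminal vertices outside $T_e$ have $e$ in their intervals. Hence the components of $G_g\setminus T_e$ are the four sets $(A_h\setminus T_e)\cup\{t_h\}$, some isolated terminals, and two more. These are $\{z_i,u_e,p_l\}$ and $\{w_i,v_e,q_l\}$ if $e=10(i-1)+l$ with $l\in[9]$, and $\{z_i,z_{i+1}\}$ and $\{w_i,w_{i+1}\}$ if $e=10i$. Thus $Q_e\subseteq\widetilde J_{T_e}$ and $\varphi(\widetilde J_{T_e})\subseteq Q_e$. Now (a) follows from \eqref{symb}, \eqref{shift} and \eqref{balance}.

(b) Let
\[
F_0=f\cdot\prod_{h<h'}f_{t_ht_{h'}}^k\cdot\prod_v x_v^{a(v)},
\]
where $v$ runs over the selectors and all $u_e,v_e$. It is of type $a$ and has the required image. Let $P_T$ be a minimal prime of $J_{G_g}$, so that $T$ contains no terminal. We show that $F_0\in P_T^k$. This is clear if two of $t_1,\ldots,t_4$ lie in one component of $G_g\setminus T$, and also if $a(T)\geq k$. Assume that neither is the case.

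A left selector with index $\gamma$ and a right selector with index $\gamma'\geq\gamma$ are adjacent, and they have different terminals as neighbors. So one of them lies in $T$. In particular, for each $\gamma$ the set $T$ contains both left selectors or both right selectors of index $\gamma$. It contains no further selector, since otherwise $a(T)\geq(2r-1)\Lambda\geq k$. Moreover, every index with its left selectors outside $T$ exceeds every index with its right selectors outside $T$. Hence, for some $e\in[r]$, the sets $T$ and $T_e$ contain the same selectors.

A vertex of $T_e\cap(Z\cup W)$ is adjacent to $s_{1,e}$ and $s_{2,e}$ if its interval lies to the right of $e$, and to $s_{3,e-1}$ and $s_{4,e-1}$ otherwise. These selectors are not in $T$, so the vertex must be. Thus $T\supseteq T_e$. Every vertex $v\in Z\cup W$ has $a(v)\geq m_e$, so \eqref{balance} and $a(T)<k$ force $T=T_e$. Finally $f\in Q_e^{m_e}\subseteq\widetilde J_{T_e}^{\,m_e}$, and $F_0\in P_T^k$ by \eqref{shift}.
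\end{proof}

\section{Growth of the symbolic powers}\label{growth}

In this section we prove Theorem~\ref{main}(b). Let $\Sigma=\PP^1\times\PP^1$. We regard the pairs of columns $(z_i,w_i)$ and $(p_l,q_l)$ as coordinates of points of $\Sigma$, so that a multihomogeneous element of $R$ is a section of a line bundle on $\Sigma^g\times\Sigma^9$.

Fix a smooth curve $C\subset\Sigma$ of bidegree $(2,2)$. It has genus one, and we choose an origin on it. The bundles $\OO(1,0)$ and $\OO(0,1)$ have degree $2$ on $C$. Fix also distinct points $\theta_1,\ldots,\theta_9\in C$ at which both $x$-coordinates are nonzero. Let $\psi$ be the ring homomorphism from $R$ to the multihomogeneous coordinate ring of $C^{g+1}$ which substitutes coordinates of $\theta_l$ for $(p_l,q_l)$ when $l\geq2$, and restricts the other $g+1$ points to $C$. We write these points as $\zeta_0=(p_1,q_1)$ and $\zeta_i=(z_i,w_i)$.

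For an integer $j\geq4$, put $M=4j^2$ and $m=4j$. Define $d_1,\ldots,d_g$ by the following identity of positive definite quadratic forms:
\begin{equation}\label{form}
B(\lambda):=4\sum_{i=1}^{g-1}(\lambda_i+j\lambda_{i+1})^2+4\lambda_g^2=\sum_{i=1}^g d_i\lambda_i^2-m\sum_{i=1}^{g-1}(\lambda_i-\lambda_{i+1})^2.
\end{equation}
The $d_i$ are multiples of $4$ with $0<d_i\leq4(j+1)^2$, and $d_i\geq4j^2$ for $i\geq2$. Put $b_i=9j^2+d_i/4$. Then
\[
4b_i-9M=d_i\qquad\text{and}\qquad M\leq b_i\leq11j^2.
\]
Let $Q$ be the ideal of Proposition~\ref{encode} for these $m$ and $M$. We call a multihomogeneous $f\in Q$ \emph{admissible} if it has degree $b_i$ in each of $z_i$ and $w_i$, and $\psi(f)\neq0$. The main step is the following.

\begin{Proposition}\label{admissible}
\begin{enumerate}
\item[{\em(a)}] The degrees of an admissible element in $p_1$ and $q_1$ add up to at least $j^{2g+2}/2$.
\item[{\em(b)}] Admissible elements exist for all sufficiently large $j$.
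\end{enumerate}
\end{Proposition}

We need two standard ingredients. Consider a line bundle $\LL$ on $C^h$ which is a tensor product of pullbacks of line bundles of degrees $\delta_i$ on the factors, and of bundles $\OO(-\mu_{ii'}\{\zeta_i=\zeta_{i'}\})$. We attach to it the quadratic form
\[
B_\LL(\lambda)=\sum_i\delta_i\lambda_i^2-\sum_{i<i'}\mu_{ii'}(\lambda_i-\lambda_{i'})^2.
\]

\begin{Lemma}\label{abelian}
If $H^0(\LL)\neq0$, then $B_\LL(\lambda)\geq0$ for all $\lambda\in\ZZ^h$. If $B_\LL$ is positive definite, then $H^0(\LL)\neq0$ and $H^i(\LL)=0$ for $i>0$.
\end{Lemma}

\begin{proof}
Multiplication by an integer $\lambda$ on $C$ has degree $\lambda^2$. So $B_\LL(\lambda)$ is the degree of the pullback of $\LL$ under $\zeta\mapsto(\lambda_1\zeta,\ldots,\lambda_h\zeta)$. Effective divisors on an abelian variety are nef, and the first assertion follows.

An integral linear form $\ell$ defines a homomorphism $C^h\to C$. Let $\Theta_\ell$ be the numerical class of the pullback of $\OO_C(\text{origin})$. By the theorem of the cube \cite[\S6]{Mu}, there is a linear map from rational quadratic forms to rational numerical classes with $\ell^2\mapsto\Theta_\ell$. It takes $B_\LL$ to the class of $\LL$. A positive definite form is a positive rational combination of the squares of $h$ independent integral linear forms. Hence the class of $\LL$ is the pullback of an ample class under an isogeny, and $\LL$ is ample. Now apply Riemann--Roch and the vanishing theorem \cite[\S16]{Mu}.
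\end{proof}

\begin{Lemma}\label{fujita}
Let $A$ be an ample line bundle and $\mathfrak a$ a nonzero ideal sheaf on a projective variety $Y$. There are $c_0$ and $m_0$ such that $H^i(Y,\mathfrak a^m\otimes A^{c_0m}\otimes N)=0$ for all $i>0$, all $m\geq m_0$ and all nef line bundles $N$.
\end{Lemma}

\begin{proof}
Let $\pi\colon Y'\to Y$ be the blow-up of $\mathfrak a$, and choose $c_0$ such that $A'=\OO_{Y'}(1)\otimes\pi^*A^{c_0}$ is ample. For large $m$ we have $\pi_*\OO_{Y'}(m)=\mathfrak a^m$, and the higher direct images vanish. The group in question is then $H^i(Y',A'^m\otimes\pi^*N)$. By Fujita's vanishing theorem \cite{F}, which holds in every characteristic, it is zero for $m$ beyond a bound independent of $N$.
\end{proof}

{\it Proof of Proposition~\ref{admissible}:}
(a) Let $f$ be admissible, and let $\delta$ be the sum of its degrees in $p_1$ and $q_1$. Then $\psi(f)$ is a nonzero section of a line bundle on $C^{g+1}$ which has degree $2\delta$ on the factor $\zeta_0$ and degree $4b_i$ on the factor $\zeta_i$. Since $f\in Q$, this section vanishes to order at least $M$ along $\zeta_i=\zeta_0$ and along $\zeta_i=\theta_l$, for $i\in[g]$ and $2\leq l\leq9$. It vanishes to order at least $m$ along $\zeta_i=\zeta_{i+1}$, for $i\in[g-1]$. These are distinct prime divisors. Subtracting them and applying Lemma~\ref{abelian}, we get
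\[
2\delta\lambda_0^2+\sum_{i=1}^g(4b_i-8M)\lambda_i^2-M\sum_{i=1}^g(\lambda_i-\lambda_0)^2-m\sum_{i=1}^{g-1}(\lambda_i-\lambda_{i+1})^2\geq0
\]
for all $\lambda\in\ZZ^{g+1}$. For $\lambda_0=1$ this says that
\[
2\delta-gM+2M(\lambda_1+\cdots+\lambda_g)+B(\lambda_1,\ldots,\lambda_g)\geq0.
\]
Let $\sigma=\sum_{i=0}^{g-1}(-j)^i$, so that $|\sigma|\geq j^{g-1}/2$, and take $\lambda_i=-j^2\sigma(-j)^{g-i}$. Then $\lambda_1+\cdots+\lambda_g=-j^2\sigma^2$, and $B=4j^4\sigma^2$ by \eqref{form}. Therefore $\delta\geq2j^4\sigma^2\geq j^{2g+2}/2$.

\medskip
(b) We first find a suitable section when the nine points are $\theta_1,\ldots,\theta_9$, by the Horace method \cite{Hi}. Then we let the points move.

Let $X$ be the blow-up of $\Sigma$ at the $\theta_l$. Let $D$ be the sum of the nine exceptional curves and $H$ the pullback of $\OO(1,1)$. We identify $C$ with its strict transform, which has class $2H-D$ and satisfies $C^2=-1$. The class
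\[
\beta H-\mu D=(\beta-2\mu)H+\mu C
\]
has degree $4\beta-9\mu$ on $C$. So it is nef if $\mu\geq0$ and $4\beta-9\mu\geq0$. By Nakai's criterion it is ample if both inequalities are strict. In particular $A=5H-2D$ is ample. Put $L_i=b_iH-MD$, which has degree $d_i$ on $C$.

For $0\leq h\leq g$ let $Y_h=C^h\times X^{g-h}$. For $i\in[g-1]$ let $\dd_i$ be the ideal sheaf of $\zeta_i=\zeta_{i+1}$ in $Y_h$. For $\tau\in\{0,\ldots,j^2\}^g$ with $\tau_i=0$ for $i>h+1$, define
\[
\FF_h(\tau)=\Big(\boxtimes_{i=1}^g\OO_X(L_i-\tau_iC)\Big)\Big|_{Y_h}\otimes\prod_{i=1}^{g-1}\dd_i^{(m-\tau_{i+1})_+}.
\]
If $h<g$ and $\tau_{h+1}<j^2$, let $\tau'$ be obtained from $\tau$ by raising $\tau_{h+1}$ by one. Then restriction to the divisor $Y_{h+1}\subset Y_h$ gives an exact sequence
\begin{equation}\label{horace}
0\to\FF_h(\tau')\to\FF_h(\tau)\to\FF_{h+1}(\tau)\to0.
\end{equation}
To check this at a point $(\zeta_1,\ldots,\zeta_g)$ of $Y_{h+1}$, choose local parameters $\xi_i,\eta_i$ on $X$ at $\zeta_i$. Make the same choice at equal points, and let $\eta_i=0$ define $C$ if $\zeta_i\in C$. On $Y_h$ we have $\eta_1=\cdots=\eta_h=0$, and $Y_{h+1}$ is defined by $\eta_{h+1}=0$. The ideal $\dd_i$ is trivial unless $\zeta_i=\zeta_{i+1}$, and in that case it is
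\[
(\xi_i-\xi_{i+1}),\qquad(\xi_h-\xi_{h+1},\,\eta_{h+1}),\qquad(\xi_i-\xi_{i+1},\,\eta_i-\eta_{i+1})
\]
for $i<h$, $i=h$ and $i>h$, respectively. Thus the $\dd_i$ are generated by disjoint subsets of a regular system of parameters containing $\eta_{h+1}$, and only $\dd_h$ involves this parameter. Taking the colon of the product ideal by $\eta_{h+1}$ therefore just lowers a positive exponent of $\dd_h$ by one. This proves \eqref{horace}.

We claim that, for large $j$, no $\FF_h(\tau)$ has higher cohomology. By \eqref{horace} and descending induction on $h$ and $\tau_{h+1}$, we may assume that $h=g$ or $\tau_{h+1}=j^2$. Since $j^2\geq m$, the ideal $\dd_h$ does not occur. So $\FF_h(\tau)$ is the external product of a line bundle $\LL$ on $C^h$ and a sheaf $\mathcal G$ on $X^{g-h}$. If $h\geq1$, then
\[
B_\LL(\lambda)=\sum_{i\leq h}(d_i+\tau_i)\lambda_i^2-\sum_{i<h}(m-\tau_{i+1})_+(\lambda_i-\lambda_{i+1})^2\geq B(\lambda_1,\ldots,\lambda_h,0,\ldots,0),
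\]
so $\LL$ has no higher cohomology by Lemma~\ref{abelian}. If $h<g$, then $\mathcal G$ is $(\prod_{i>h}\dd_i)^m$ twisted by the external product of $L_{h+1}-j^2C,L_{h+2},\ldots,L_g$. Each of these classes has $\mu\geq3j^2$ and has degree at least $j^2$ on $C$. So each remains nef after subtracting $\lfloor j^2/2\rfloor A$. Since $m=4j$, Lemma~\ref{fujita} shows that $\mathcal G$ has no higher cohomology for large $j$. The claim follows from the K\"unneth formula.

By the claim and \eqref{horace}, the restriction map
\[
H^0(X^g,\FF_0(0))\to H^0(C^g,\FF_g(0))
\]
is surjective. Its target is nonzero by Lemma~\ref{abelian}, since the form of $\FF_g(0)$ is $B$. Choose a section $s$ of $\FF_0(0)$ with nonzero image.

Let $U\subset\Sigma^9$ be the open set of tuples of distinct points. Blow up $\Sigma\times U$ along the nine tautological sections, and let $\mathcal Y\to U$ be the $g$-fold fiber product of the result. This is a smooth projective family with fiber $X^g$ over $\theta=(\theta_1,\ldots,\theta_9)$. The formula for $\FF_0(0)$ defines a sheaf $\FF$ on $\mathcal Y$. In relative \'etale coordinates, the ideal $\prod_i\dd_i^m$ is generated by monomials in independent differences of coordinates. Hence $\FF$ is flat over $U$, and its restriction to the fiber over $\theta$ is $\FF_0(0)$. As $H^1(\FF_0(0))=0$, cohomology and base change \cite[Theorem~III.12.11]{Ha} shows that $s$ extends to a section of $\FF$ over a neighborhood $U'$ of $\theta$.

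Pushed down to $\Sigma^g\times U'$, this section is a form of degree $b_i$ in each of $z_i$ and $w_i$, with coefficients regular on $U'$. Clearing denominators by a form which does not vanish at $\theta$, we get a multihomogeneous $f\in R$. It vanishes to order at least $m_e$ at the generic point of $V(Q_e)$, so it lies in the primary ideal $Q_e^{m_e}$ for each $e$. Finally, the restriction of $\psi(f)$ to $\zeta_0=\theta_1$ is nonzero by the choice of $s$. Thus $f$ is admissible. \qed

\medskip
We can now complete the proof of the main theorem.

\medskip
{\it Proof of Theorem~\ref{main}(b):}
It suffices to treat large $k$. Let $j$ be the largest integer with $55000g^3j^2\leq k$. Then Proposition~\ref{encode} applies with $b=11j^2$ and provides a function $a$. By Propositions~\ref{admissible}(b) and~\ref{encode}(b), there is $F_0\in J_{G_g}^{(k)}$ of type $a$ with $\psi\varphi(F_0)\neq0$.

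Write $F_0$ as a linear combination of monomial multiples of multihomogeneous minimal generators of $J_{G_g}^{(k)}$, with all terms of the same multidegree. One of the terms has nonzero image under $\psi\varphi$. Write it as $\mu_1\mu_2F_1$, where $F_1$ is a minimal generator, $\mu_1$ is a monomial in the terminal columns, and $\mu_2$ is a monomial in the other columns. Then $F=\mu_2F_1$ lies in $J_{G_g}^{(k)}$, is of type $a$, and satisfies $\psi\varphi(F)\neq0$. By Proposition~\ref{encode}(a), $\varphi(F)$ is admissible.

The polynomials $F$ and $F_1$ have the same degrees in $p_1$ and $q_1$, and $\varphi$ raises each of these two degrees by $gM$. So Proposition~\ref{admissible}(a) yields
\[
\omega(J_{G_g}^{(k)})\geq\deg F_1\geq\tfrac12j^{2g+2}-8gj^2.
\]
Since $j^2/k$ tends to a positive limit, the theorem follows. \qed

\section{Symbolic powers of binomial edge ideals with regularity $3$}\label{three}

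In this section we show that the smallest values of $\reg(J_G)$ do control the symbolic powers. A graph is \emph{$P_4$-free} if it has no induced path on four vertices. Every graph with $\reg(J_G)\leq3$ is $P_4$-free, see the proof of \cite[Theorem~3.2]{SK}. The next theorem extends Ohtani's result on complete multipartite graphs \cite{O2}.

\begin{Theorem}\label{cograph}
If $G$ is $P_4$-free, then $J_G^{(k)}=J_G^k$ for all $k$. In particular, if $J_G\neq0$ and $\reg(J_G)\leq3$, then $\reg(J_G^{(k)})-2k$ is constant for large $k$.
\end{Theorem}

Recall that the \emph{join} $G_1*G_2$ is obtained from the disjoint union $G_1\sqcup G_2$ by adding all edges between $G_1$ and $G_2$. A $P_4$-free graph with more than one vertex is a disjoint union or a join of two smaller ones \cite{Se}. We fix such a decomposition of $G$ down to single vertices, and label the vertices by $[n]$ so that every graph occurring in it has an interval as its vertex set.

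Add two constant columns, $(1,0)$ at position $0$ and $(0,1)$ at position $n+1$. Then $f_{0v}=y_v$ and $f_{v,n+1}=x_v$. A \emph{diagram} $D$ is a finite multiset of two-element subsets of $\{0,\ldots,n+1\}$, called \emph{arcs}. We let $f_D$ be the product of the $f_{vw}$ over its arcs $\{v<w\}$. For $U\subseteq[n]$, let $d_D(U)$ be the number of ends of arcs in $U$, and $e_D(U)$ the number of arcs inside $U$.

A \emph{$U$-move} takes an arc $\{a,b\}\subseteq U$ and another arc $\{c,d\}$ with $c\in U$, and expands $f_D$ by the Pl\"ucker relation
\[
f_{ab}f_{cd}=f_{ac}f_{bd}-f_{ad}f_{bc},
\]
discarding terms equal to zero. Such a move preserves all the numbers $d_D(U')$, the arcs disjoint from $U$, and the numbers $e_D(U')$ for $U'\supseteq U$.

For a graph $H$ in the decomposition, define $\nu_H(D)$ recursively. It is $0$ if $H$ is a single vertex. If $H_1$ and $H_2$ have vertex sets $U_1$ and $U_2$, and $U=U_1\cup U_2$, then
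\begin{align*}
\nu_{H_1\sqcup H_2}(D)&=\nu_{H_1}(D)+\nu_{H_2}(D),\\
\nu_{H_1*H_2}(D)&=\min\{e_D(U),\ d_D(U_2)+\nu_{H_1}(D),\ d_D(U_1)+\nu_{H_2}(D)\}.
\end{align*}

\begin{Lemma}\label{straighten}
Let $H$ have vertex set $U$. Using $U$-moves, one can write $f_D$ as a linear combination of products $f_{D'}$, where each $D'$ has at least $\nu_H(D)$ arcs which are edges of $H$.
\end{Lemma}

\begin{proof}
We use induction on $|U|$. For $H=H_1\sqcup H_2$, apply the lemma to $H_1$ and then to $H_2$. This works because $U_1$-moves preserve $\nu_{H_2}$, and $U_2$-moves preserve the arcs inside $U_1$.

Let $H=H_1*H_2$ and $\nu=\nu_H(D)$. We may assume that $d_D(U_1)\geq d_D(U_2)$. Put $s=(\nu-d_D(U_2))_+\leq\nu_{H_1}(D)$ and $t=\nu-s$. By induction we may replace $D$ by diagrams having $s$ arcs which are edges of $H_1$. Set these arcs aside, and let $D'$ be the rest. Then
\[
e_{D'}(U)\geq t,\qquad d_{D'}(U_2)\geq t,\qquad d_{D'}(U_1)\geq t.
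\]
The first two inequalities are clear, and so is the third if $s=0$. If $s>0$, then $d_{D'}(U_2)=t$, and the third follows from $d_{D'}(U)\geq2e_{D'}(U)$.

Suppose that fewer than $t$ arcs of $D'$ join $U_1$ to $U_2$. Then some arc lies inside one of these two sets, and the other set meets an arc which does not join $U_1$ to $U_2$. The $U$-move on these two arcs increases the number of joining arcs in each term, and it preserves the three inequalities. Repeating this, we reach $t$ joining arcs, and all of them are edges of $H$.
\end{proof}

{\it Proof of Theorem~\ref{cograph}:}
Use the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. Let $0\neq f\in J_G^{(k)}$ be multihomogeneous, and let $\mu=\ini(f)$. It is enough to show that $\mu\in\ini(J_G^k)$.

Write $\mu$ as a word by listing, for $v=1,\ldots,n$, first its factors $y_v$ and then its factors $x_v$. Read each $x$ as an opening bracket and each $y$ as a closing bracket, and match the brackets in the usual way. Let $D$ have one arc for each matched pair, an arc $\{v,n+1\}$ for each unmatched $x_v$, and an arc $\{0,v\}$ for each unmatched $y_v$. Then $\ini(f_D)=\mu$. The usual matching has maximum size, and it restricts to the usual matching on each consecutive subword. Hence, for an interval $U$, the number $e_D(U)$ is the largest number of monomials $x_vy_w$, with $v<w$ in $U$, whose product divides $\mu$.

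Unwinding the definition of $\nu_G$, we find $T\subseteq[n]$ such that the components $U$ of $G\setminus T$ are intervals and
\[
\nu_G(D)=d_D(T)+\sum_Ue_D(U).
\]
By \eqref{shift} we have $f\in\widetilde J_T^{\,k-d_D(T)}$. The initial ideal of a power of $\widetilde J_T$ is the same power of $\ini(\widetilde J_T)$, by \cite[Theorem~2.1]{C}; see also \cite[Section~3]{EH}. The latter ideal is generated by the $x_vy_w$ with $v<w$ in one component. Therefore $\sum_Ue_D(U)\geq k-d_D(T)$, that is, $\nu_G(D)\geq k$. By Lemma~\ref{straighten} we get $f_D\in J_G^k$, as required. The last assertion of the theorem follows from \cite{CHT,Ko}, since $J_G$ is generated in degree $2$. \qed

\section{Further remarks on related problems}\label{further}

We first show that the behavior in Theorem~\ref{main}(b) is typical.

\begin{Corollary}\label{almost}
Fix $N\geq2$. As $n\to\infty$, the proportion of graphs $G$ on $[n]$ with $\liminf_k\omega(J_G^{(k)})/k^N>0$ tends to $1$.
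\end{Corollary}

\begin{proof}
Let $H$ be an induced subgraph of $G$, and let $U$ be the set of the remaining vertices. We have $P_{T\setminus U}(H)\subseteq P_T(G)$ for all $T$, so $J_H^{(k)}\subseteq J_G^{(k)}$. Setting the columns of $U$ to zero maps $P_{T\cup U}(G)$ onto $P_T(H)$ for $T\subseteq V(H)$. Hence it maps $J_G^{(k)}$ onto $J_H^{(k)}$, and $\omega(J_H^{(k)})\leq\omega(J_G^{(k)})$. Now take $H=G_{N-1}$. In a uniformly random graph, disjoint blocks of $|V(H)|$ vertices induce copies of $H$ independently, each with the same positive probability. So almost all graphs contain an induced copy of $H$.
\end{proof}

On the other hand, no single graph can do better than a polynomial. This follows from the standard degree bounds.

\begin{Proposition}
For every graph $G$, the function $\reg(J_G^{(k)})$ is bounded above by a polynomial in $k$.
\end{Proposition}

\begin{proof}
In a fixed number of variables, an ideal generated in degrees at most $d$ has a Gr\"obner basis, for any term order, of degree bounded by a polynomial in $d$ \cite{D}. We have $I\cap I'=(tI+(1-t)I')\cap S$ with a new variable $t$. Applying this to \eqref{symb} a fixed number of times bounds $\omega(J_G^{(k)})$ by a polynomial in $k$. Finally, $\reg(I)\leq(2\omega(I))^{2^{s-2}}$ for a graded ideal $I$ in $s\geq2$ variables \cite{CS}.
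\end{proof}

Next we turn to initial ideals. The equality of the regularities of $J_G$ and its lexicographic initial ideal was studied in \cite{SK} and proved in general in \cite{CV}. It has no analogue for the symbolic powers of these two ideals. Indeed, for any term order, $\reg((\ini J_G)^{(k)})$ is linearly bounded \cite{HHT,DHNT}, and so is $\reg(J_G^k)$. For the graphs of Theorem~\ref{main} and Corollary~\ref{almost}, both are eventually smaller than $\omega(J_G^{(k)})$. In particular $\ini(J_G^{(k)})\neq(\ini J_G)^{(k)}$ for all large $k$. Moreover, $\bigoplus_kJ_G^{(k)}$ is not Noetherian for these graphs, since finite generation would bound $\omega(J_G^{(k)})$ linearly.

Theorem~\ref{cograph} does not extend to the weakly closed graphs considered in \cite[Section~4]{SK}, which are the complements of comparability graphs. Let $G$ be the complement of the $6$-cycle, that is, the triangular prism. The products $f_{ab}f_{cd}f_{eh}$ using all six vertices span a space of dimension $5$. They lie in $P_\emptyset^3$, and in $P_T^3$ whenever $|T|\geq3$. As $G$ is $3$-connected, they lie in $J_G^{(3)}$. But in this multidegree $J_G^3$ is spanned by the products over the four perfect matchings of $G$. Thus $J_G^{(3)}\neq J_G^3$. We do not know whether $\reg(J_G^{(k)})$ is linearly bounded for all weakly closed graphs.

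Finally, let $\rho$ be the smallest value of $\reg(J_G)$ among the graphs for which $\reg(J_G^{(k)})$ is not linearly bounded. Theorems~\ref{main} and~\ref{cograph} give $4\leq\rho\leq29$. We have not tried to optimize the upper bound, and the exact value of $\rho$ remains open.

\begin{thebibliography}{99}
\bibitem{CS} G. Caviglia, E. Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. 141 (2005), 1365--1373.
\bibitem{C} A. Conca, \emph{Gr\"obner bases of powers of ideals of maximal minors}, J. Pure Appl. Algebra 121 (1997), 223--231.
\bibitem{CV} A. Conca, M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020), 713--730.
\bibitem{CEL} S. D. Cutkosky, L. Ein, R. Lazarsfeld, \emph{Positivity and complexity of ideal sheaves}, Math. Ann. 321 (2001), 213--234.
\bibitem{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compos. Math. 118 (1999), 243--261.
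\bibitem{D} T. W. Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990), 750--773.
\bibitem{DHNT} L. X. Dung, T. T. Hien, H. D. Nguyen, T. N. Trung, \emph{Regularity and Koszul property of symbolic powers of monomial ideals}, arXiv:1903.09026.
\bibitem{EH} V. Ene, J. Herzog, \emph{On the symbolic powers of binomial edge ideals}, arXiv:2009.03156.
\bibitem{F} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. 1016, Springer, 1983, 519--528.
\bibitem{HNN} T. H. H\`a, H. D. Nguyen, T. T. Nguyen, \emph{Asymptotic regularity of graded families of ideals}, arXiv:2501.07710.
\bibitem{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. 45 (2010), 317--333.
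\bibitem{HHT} J. Herzog, L. T. Hoa, N. V. Trung, \emph{Asymptotic linear bounds for the Castelnuovo--Mumford regularity}, Trans. Amer. Math. Soc. 354 (2002), 1793--1809.
\bibitem{Hi} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.
\bibitem{JBR} I. Jahani, S. Bayati, F. Rahmati, \emph{Symbolic powers and symbolic Rees algebras of binomial edge ideals of some classes of block graphs}, arXiv:2409.10137.
\bibitem{JK} A. V. Jayanthan, A. Kumar, \emph{(Generalized) binomial edge ideals and their regularity}, arXiv:2508.12607.
\bibitem{Ko} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. 128 (2000), 407--411.
\bibitem{L} A. LaClair, \emph{A new conjecture and upper bound on the Castelnuovo--Mumford regularity of binomial edge ideals}, preprint.
\bibitem{MM} K. Matsuda, S. Murai, \emph{Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.
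\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem{NS} M. A. Nambi, S. Selvaraja, \emph{Symbolic powers of binomial edge ideals via $d$-sequences}, arXiv:2612.04627.
\bibitem{O} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.
\bibitem{O2} M. Ohtani, \emph{Binomial edge ideals of complete multipartite graphs}, Comm. Algebra 41 (2013), 3858--3867.
\bibitem{Ra} P. Ram\'irez-Moreno, \emph{On the symbolic $F$-splitness of binomial edge ideals}, arXiv:2404.14640.
\bibitem{Re} D. Rees, \emph{On a problem of Zariski}, Illinois J. Math. 2 (1958), 145--149.
\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, \emph{A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A 180 (2021), 105432.
\bibitem{SK} S. Saeedi Madani, D. Kiani, \emph{Binomial edge ideals of regularity $3$}, J. Algebra 515 (2018), 157--172; arXiv:1706.09002.
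\bibitem{Se} D. Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B 16 (1974), 191--193.
\bibitem{New} \emph{The regularity function of symbolic powers of homogeneous ideals}, preprint (2026), arXiv:2612.09107.
\end{thebibliography}

\end{document}
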